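\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\Str{{\rm Str}}
\def\str{{\rm str}}
\def\A{{\cal A}}
\def\I{{\cal I}}
\def\L{{\cal L}}
\def\F{{\cal F}}
\def\e{\epsilon}

\begin{document}

\title{Matter couplings for fuzzy geometry on general backgrounds:\\
the corrected Chern-Simons action and exact symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matter fields given by matrices on the lowest Landau level in any even dimension. The abelian field is nondegenerate and of strength $n$; the metric and the nonabelian field are arbitrary, and no complex structure is assumed. Nair has argued that the effective action is the Chern-Simons form of the Dirac index density, with the abelian potential shifted by the Poincar\'e-Cartan form of the matter. We show that, with the usual symbols, this holds to all orders in $1/n$ once a second shift is made. The second shift is local and independent of the matter, and we find its leading term in closed form. In 4+1 dimensions it gives a coupling one order larger in $n$ than the curvature-squared term. We then construct symbols, local to all orders, for which the original matter action is exact at finite $n$ and star products drop out of its quadratic terms. On time-dependent backgrounds the matter is carried along by the Hall drift.
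\end{abstract}

\section{Introduction}

A filled Landau level gives a concrete picture of a space made of finitely many states. The $N$ states of the lowest Landau level (LLL) replace the points, $N\times N$ matrices replace the functions, and a smooth manifold is recovered when the magnetic field is large \cite{KNrev}. The wave functions depend on the metric and on the gauge fields. One calculation therefore describes both the response of a quantum Hall state and the way gravity enters physics on a fuzzy space.

Nair \cite{Nair} used this setting to ask how matter couples to the background. He argued that the path integral for the matter has the weight $\exp[iS_{CS}(A+\A)]$. Here $S_{CS}$ is the Chern-Simons action of the Dirac index density, $A$ is the abelian potential, and $\A=\L\,dt$ is the Poincar\'e-Cartan form of the matter. Three steps in the argument are approximate or indirect. The density of states is identified with the index density, although the two differ by a total derivative, which no longer integrates to zero when multiplied by $\L$. Star products are dropped on leaving K\"ahler geometry. Finally, the general formula is inferred from its agreement with special static backgrounds. Our purpose is to find the action without these steps.

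The answer depends on how matrices are represented by functions, and there are two main results. Let the magnetic field be $nB=n\,da$. With the Berezin-Toeplitz symbols used in \cite{Nair}, the action is, to all orders in $1/n$,
\begin{equation}
S_{CS}(na+\A+\sigma),\qquad
\sigma_\nu=\frac{1}{4\,{\rm Pf}B}\,\nabla^\mu\big({\rm Pf}B\;J_{\mu\nu}\big)+O(1/n),
\label{intro}
\end{equation}
where $J=B(-B^2)^{-1/2}$ and $\sigma$ is a local one-form built from the background alone. Secondly, there is another symbol map, related to the first by a series of local differential operators, for which the matter action is exactly $S_{CS}(na+\A)-S_{CS}(na)$ at finite $N$. In these variables the quadratic terms contain only ordinary products. The second result also holds for matrix-valued fields, where $\A$ shifts the nonabelian potential.

The argument is arranged as follows. Section 2 defines the problem and states the published results that we use. In section 3 the difference between the true action and $S_{CS}$ is written in terms of the higher Landau levels and shown to be local to all orders. In section 4 a Ward identity for diffeomorphisms gives the leading term and leads to (\ref{intro}). The exact symbols are constructed in section 5, and section 6 treats the kinetic term on a time-dependent background. We end with a discussion of what remains open.

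The topological action in all dimensions is due to Karabali and Nair \cite{KN}. Later work has extended and applied it \cite{Nair22,AKN,KNlater}; the presence of derivative corrections is noted in \cite{Nair22,AKN}, but they are not determined there. In 2+1 dimensions such corrections are well understood \cite{2d}, and Klevtsov, Ma, Marinescu and Wiegmann \cite{KMMW} obtained the Chern-Simons term from the families index theorem, as we shall do. The large $n$ expansion of the density on a symplectic manifold is due to Dai, Liu and Ma \cite{DLM}. Its first subleading coefficient was computed by Ma and Marinescu for holomorphic data \cite{MMbook} and for metrics with $B=J$ \cite{MM06}. In the polarized K\"ahler case, Alexakis and Hirachi \cite{AH} showed that every coefficient is a Chern polynomial plus a divergence; the related expansion of analytic torsion is treated in \cite{torsion}. To our knowledge, the closed formula and the all-order statement in (\ref{intro}) are new for general metrics.

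For formal star products, the algebraic index theorem \cite{alg} fixes the integral of the trace density, and products that are closed or cyclic for a given measure are studied in \cite{closed}. Improved Toeplitz symbols at first order are studied in \cite{Charles}. The polar decomposition in section 5 is borrowed from the construction of Stratonovich-Weyl symbols on homogeneous spaces \cite{SW}. What we add is a map for which the measure is the index density itself, at finite $N$, without any symmetry and without losing locality.

\section{Matter fields and the LLL on a general background}

Let $M$ be a closed manifold of dimension $2k$ with metric $g$. Let $L$ be a line bundle with unitary connection $d-ia$. We assume that $B=da$ is nondegenerate, and orient $M$ by $B^k$. No relation between $g$ and $B$ is required. (Our potentials are real; those of \cite{Nair} carry a factor $-i$.) Regarding $B$ as a matrix in an orthonormal frame, we define
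\begin{equation}
\theta=B^{-1},\qquad G=(-B^2)^{-1/2},\qquad J=BG,\qquad
\rho_0\,dV=\frac1{k!}\Big(\frac{B}{2\pi}\Big)^k .
\end{equation}
These matrices commute, $J^2=-1$, $J\theta=G$, and $\rho_0={\rm Pf}B/(2\pi)^k$. Integrals of functions are over $M$ with the Riemannian volume $dV$.

The fermions that make up the space are sections of $\mathbb S\otimes V\otimes L^n$. Here $\mathbb S$ denotes spinors, and $V$ has rank $r$ and hermitian field strength $\bar B$. Only $\mathbb S\otimes V$ need exist globally, so spin$^c$ structures and the Dolbeault problem on a K\"ahler manifold are included. With hermitian Dirac matrices and $\pi_\mu=-i\nabla_\mu$,
\begin{equation}
D=\gamma^\mu\pi_\mu,\qquad
D^2=\pi^2+\frac{in}{2}B_{\mu\nu}\gamma^{\mu\nu}+(\hbox{$n$-independent matrix}),
\label{lich}
\end{equation}
where $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. We write $\gamma(\alpha)=\gamma^\mu\alpha_\mu$. Let $P_0(x)$ project onto the spinor on which the second term in $D^2$ is lowest. We assign positive chirality to this spinor. It obeys
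\begin{equation}
P_0\gamma^\mu\gamma^\nu P_0=(g^{\mu\nu}+iJ^{\mu\nu})P_0 .
\label{vac}
\end{equation}

The LLL is $\ker D$, with orthonormal basis $u_1,\dots,u_N$ and projector $P$. A section $f$ of ${\rm End}V$ is the Berezin-Toeplitz symbol of the matrix $T_f=PfP$. We call $f$ scalar if it is a function times the identity. Then
\begin{equation}
\Tr\,T_f=\int\tr(\rho f),\qquad \rho(x)=\tr_{\mathbb S}P(x,x).
\end{equation}
Here $\tr$ without a subscript is the trace over $V$. We use $\Str$ and $\str$ for operator and pointwise traces weighted by chirality. The sign $\simeq$ denotes an asymptotic expansion to all orders in $1/n$, and operator estimates refer to the operator norm. Throughout, $n$ is large.

We shall use three known results. The first two apply to any metric, since $J$ provides an almost complex structure compatible with both $g$ and $B$.

(A) \cite{MM02}, \cite[\S1.2]{MM06}. There are constants $b,C>0$ with
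$\|D\chi\|^2\ge 2nb\|(1-P_0)\chi\|^2-C\|\chi\|^2$ for all sections $\chi$. The nonzero spectrum of $D^2$ lies above $2nb-C$, and all zero modes have positive chirality. Together with (\ref{lich}) this gives
\begin{equation}
D^{-1}=O(n^{-1/2}),\qquad (1-P_0)P=O(n^{-1/2}),\qquad \pi P=O(n^{1/2}),
\label{est}
\end{equation}
where $D^{-1}$ is defined to vanish on the LLL.

(B) \cite{MM08}. There are bidifferential operators $C_l$, with $C_0(f,h)=fh$, such that $T_fT_h\simeq\sum_l n^{-l}T_{C_l(f,h)}$.

(C) \cite[Ch.~4]{BGV}. As $s\to0$, $\str_{\mathbb S}\,e^{-sD^2}(x,x)$ tends to the ${\rm End}V$-valued index density $\I$,
\begin{equation}
\I\,dV=\Big[\hat A(R)\,e^{(nB+\bar B)/2\pi}\Big]_{2k}.
\end{equation}

Now let the background depend on time. Let $\nabla_t$ be the unitary covariant time derivative. It contains the time components of the gauge potentials, transports frames by $\partial_t+\frac12g^{-1}\dot g$, and includes a term $\frac14g^{\mu\nu}\dot g_{\mu\nu}$ for the change of volume. The matter action is the time integral of the trace of a matrix Lagrangian $T_\L$. Adding the action of the filled level itself, we have
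\begin{equation}
W=W_0+\int dt\,\Tr\,T_\L,\qquad W_0=\int dt\sum_i\langle u_i,i\nabla_tu_i\rangle .
\label{W}
\end{equation}
To make $W_0$ well defined modulo $2\pi$, we take a closed history that bounds a disc $\Sigma$ of backgrounds. This covers the comparison of any two homotopic histories with the same end points. The Chern-Simons action is
\begin{equation}
S_{CS}(na)=2\pi\int_{\Sigma\times M}\hat A(R)\,\tr\,e^{(nB+\bar B)/2\pi},
\end{equation}
where the curvatures include their components along $\Sigma$, and $R$ refers to the spatial tangent bundle. Since $\A=\L\,dt$ has only a time component,
\begin{equation}
S_{CS}(na+\A)=S_{CS}(na)+\int dt\int\tr(\I\L).
\label{shift}
\end{equation}
The problem is to compare (\ref{W}) with (\ref{shift}).

\section{The density of states and the index density}

The difference between the two actions comes from the nonzero modes of $D$. For a differential operator $Y$ that reverses chirality, define
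\begin{equation}
\beta(Y)=-\frac i2\;\underset{\delta\to0}{\rm f.p.}\int_{\delta/n}^\infty ds\;\Str\big(YDe^{-sD^2}\big).
\label{beta}
\end{equation}
The finite part discards negative powers and the logarithm of $\delta$. Using the kernel on the diagonal in place of the trace defines the density of $\beta(Y)$.

Let $\Lambda$ be a differential operator that preserves chirality. Moving one $D$ around the supertrace gives $\Str([\Lambda,D]De^{-sD^2})=2\,\Str(\Lambda D^2e^{-sD^2})$, which is a derivative in $s$. Hence
\begin{equation}
\beta\big(i[D,\Lambda]\big)=\Tr(P\Lambda P)-\big[\Str\,\Lambda e^{-sD^2}\big]_0 ,
\label{ward}
\end{equation}
where $[\;]_0$ is the constant term in the small $s$ expansion. Define the dipole density $j^\mu$ by $\beta(\gamma(\alpha))=\int\tr(j^\mu\alpha_\mu)$, for ${\rm End}V$-valued one-forms $\alpha$. It is hermitian, since $\beta(Y)$ is real for hermitian $Y$. Taking $\Lambda=f$ in (\ref{ward}) and using (C), we get
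\begin{equation}
\rho=\I-\nabla_\mu j^\mu .
\label{anom}
\end{equation}
This is the familiar axial anomaly equation in the presence of zero modes \cite{NS}.

The corresponding statement for $W_0$ is the last result that we quote. The degree two part of the transgressed families index theorem \cite{BF}, \cite[Ch.~10]{BGV}, integrated over $\Sigma$, reads
\begin{equation}
W_0=S_{CS}(na)+\oint dt\;\beta\big([\nabla_t,D]\big)\quad{\rm mod}\ 2\pi .
\label{BF}
\end{equation}
As a check on the conventions, varying $a_0$ in (\ref{BF}) gives back the trace of (\ref{anom}).

Equations (\ref{anom}) and (\ref{BF}) involve the whole spectrum of $D$. To use them we must show that $\beta$ is local at large $n$. By a local quantity we mean a covariant smooth function of finitely many derivatives of the fields at one point; it may contain inverse powers of $B$. We use the rescaling method of \cite{DLM}, and give the argument because the range $s\to0$ must also be controlled. Time enters it only as a parameter.

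Put $\e=n^{-1/2}$. For a Schwartz function $F$, write $F(\e D)=\int d\tau\,\hat F(\tau)e^{i\tau\e D}$. The wave operator $e^{i\tau\e D}$ propagates over a distance $\e|\tau|$. The part of $F$ with $|\tau|>{\rm const}/\e$, cut off smoothly, is $O(n^{-\infty})$ in every Schwartz seminorm. Elliptic estimates for $D$ cost only powers of $n$, so the kernel of this part is $O(n^{-\infty})$ with all its derivatives. Near a point $x$ we may therefore replace $M$ by $\mathbb R^{2k}$, in normal coordinates and radial gauge, with the data cut off to trivial ones outside a small ball. We write the coordinates as $\e y$ and absorb the volume factor in the wave functions. Then $\e D$ becomes
\begin{equation}
D_\e=\gamma^\mu(\e y)\Big[-i\frac{\partial}{\partial y^\mu}-\e^{-1}a_\mu(\e y)+\e\,\Gamma_\mu(\e y)\Big],
\label{resc}
\end{equation}
where $\Gamma$ is independent of $n$ and $a(0)=\Gamma(0)=0$. This family is self-adjoint, uniformly elliptic, and smooth in $x$ and in $\e\in[-1,1]$. All derivatives of its coefficients are polynomially bounded in $y$. At $\e=0$ it is the flat operator with the constant field $B(x)$, and its $\e$-derivatives there are local. The connection of $V$ first appears at order $\e^2$.

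By ellipticity, the norms $\|(1+|y|)^pD_\e^q\chi\|$ generate the Schwartz topology, uniformly in $(x,\e)$. The operator $e^{i\tau D_\e}$ commutes with $D_\e$ and has finite propagation speed, so it is bounded in these norms by polynomials in $\tau$. By Duhamel's formula the same is true of its $l$-th derivative in $(x,\e)$, at the cost of $l$ derivatives and some powers of $y$. By duality these bounds extend to Sobolev spaces of negative order.

Let $\delta_0$ be the delta function at $y=0$. It follows that the $l$-th derivative of $F(D_\e)\delta_0$, times any power of $y$, lies in a Sobolev space whose order depends on $l$ but not on $F$. Apply this to $\lambda^qF(\lambda)$ for every $q$, and use ellipticity and induction on $l$. We conclude that $F(D_\e)\delta_0$ is a smooth function of $(x,\e)$ with values in Schwartz space. Each bound involves finitely many seminorms of $F$, and the Taylor coefficients in $\e$ depend only on those of $D_\e$.

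By (A), $P=F_0(\e D)$ for a fixed real even function $F_0$ of compact support, equal to 1 near zero. Up to $O(n^{-\infty})$, therefore,
\begin{equation}
(PfP)(x,x)=n^k\big\langle F_0(D_\e)\delta_0,\;f(\e y)\,F_0(D_\e)\delta_0\big\rangle ,
\label{PfP}
\end{equation}
which is $n^k$ times a smooth function of $(x,\e)$.

For $\beta$ we put $s=u/n$ and split the integral at $u=1$. Because of the gap, the range $u\ge1$ gives the odd Schwartz function $(1-F_0(\lambda))\lambda^{-1}e^{-\lambda^2}$ of $\e D$. For $u\le1$, use an even cutoff in Fourier space to write $\lambda e^{-u\lambda^2}=F_u^<+F_u^>$, with $\hat F_u^<$ supported in $[-1,1]$. Then $F_u^>=O(u^\infty)$ in every Schwartz seminorm, so its integral over $u$ is covered by the preceding argument. The kernel of $F_u^<(D_\e)$ near the origin depends only on $D_\e$ in a fixed ball. We embed this ball in a fixed torus, and extend $D_\e$ to a smooth family of self-adjoint Dirac-type operators there. On the torus, $F_u^<(D_\e)=D_\e e^{-uD_\e^2}-F_u^>(D_\e)$, and the small $u$ expansion of the heat kernel is uniform and differentiable in the parameters \cite[Ch.~2]{BGV}. So the finite part is also smooth in $(x,\e)$. By Duhamel's formula its Taylor coefficients depend only on those of $D_\e$ in the ball.

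Finally, the substitution $(y,\e)\to(-y,-\e)$ reverses the signs of $D_\e$ and $\e\pi$. Thus (\ref{PfP}) is $n^k$ times an even function of $\e$. For $n$-independent matrices $Y$ and $Y^\mu$, the density of $\beta(Y)$ is $n^{k-1/2}$ times an odd function, and that of $\beta(Y^\mu\pi_\mu)$ is $n^k$ times an even function.

Taylor expansion in $\e$ now shows that the following have complete expansions in decreasing integer powers of $n$, in every $C^l$ norm, with local coefficients.
\begin{itemize}
\item[(a)] $(PfP)(x,x)$, starting with $n^k\rho_0P_0f$. The coefficients are differential operators on $f$, and each remainder is bounded by finitely many derivatives of $f$.
\item[(b)] The density of $\beta(Y)$, starting at order $n^{k-1}$. In particular $j=n^{k-1}j_0+\cdots$, with $j_0$ scalar in $V$.
\item[(c)] The density of $\beta(Y^\mu\pi_\mu)$, starting at order $n^k$ with its value for a constant field in flat space.
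\end{itemize}

\section{The effective action in arbitrary dimensions}

A direct evaluation of $j_0$ would require perturbation theory in $\nabla B$, summed over all Landau levels. This can be avoided. Since $B$ is invertible, any change of $a$ can be traded for a diffeomorphism and a change of metric, and we shall see that the change of metric does not contribute at leading order.

For a vector field $X$, define
\begin{equation}
\Lambda_X=X^\mu\pi_\mu-\frac i2\nabla\!\cdot\!X-\frac i4\gamma^{\mu\nu}\nabla_\mu X_\nu
=\frac12\{D,\gamma(X)\}+\frac i4\gamma^{\mu\nu}\nabla_\mu X_\nu .
\label{Lam}
\end{equation}
This is the hermitian form of the Lie derivative of spinors \cite{Kos}. Using $[\pi_\mu,\pi_\nu]=inB_{\mu\nu}+O(1)$ and $[\gamma^\lambda,\gamma^{\mu\nu}]=2g^{\lambda\mu}\gamma^\nu-2g^{\lambda\nu}\gamma^\mu$, we find
\begin{equation}
i[D,\Lambda_X]=-n\,\gamma(BX)+\nabla_{(\mu}X_{\nu)}\,\gamma^\mu\pi^\nu+Y,
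\label{comm}
\end{equation}
where $Y$ is an $n$-independent matrix. We insert this in (\ref{ward}). By (b), $\beta(Y)=O(n^{k-1})$. Apart from the term containing $j$, three others must be evaluated.

The first is the trace over the LLL. The anticommutator in (\ref{Lam}) vanishes between zero modes, so (a) and (\ref{vac}) give
\begin{equation}
\Tr(P\Lambda_XP)=-\frac{r}{4}\,n^k\int\rho_0\,J^{\mu\nu}\nabla_\mu X_\nu+O(n^{k-1}).
\label{zero}
\end{equation}

The other two need the constant field problem in flat space. There $D=\sum_cD_c$, with one term for each eigenplane of $B$. The $D_c$ anticommute, and supertraces factorize over the planes. In a plane with $B_{12}=b_c$, the kernel of $e^{-s\pi^2}$ on the diagonal is $nb_c/(4\pi\sinh snb_c)$, and the spin factors are $e^{\pm snb_c}$. Thus
\begin{equation}
\str\,e^{-sD_c^2}(x,x)=\frac{nb_c}{2\pi},\qquad
\str\,\gamma^{12}e^{-sD_c^2}(x,x)=i\,\frac{nb_c}{2\pi}\coth(snb_c).
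\label{plane}
\end{equation}

Consider the constant term in (\ref{ward}). The anticommutator in (\ref{Lam}) drops out of the supertrace, leaving the $s^0$ coefficient of $\str\,\gamma^{\mu\nu}e^{-sD^2}(x,x)$. This is a polynomial of dimension $2k$ in the curvatures and their derivatives. Its degree in $n$ is at most $k$, and the $n^k$ term has no derivatives, so it equals the constant field value. By (\ref{plane}) the constant field expression is odd in $s$, and has no $s^0$ term. Hence
\begin{equation}
\big[\Str\,\Lambda_Xe^{-sD^2}\big]_0=O(n^{k-1}).
\label{reg}
\end{equation}

For the last term, consider $t^{\mu\nu}=\str(\gamma^\mu\pi^\nu De^{-sD^2})(x,x)$ in a constant field. It is invariant under separate rotations of the eigenplanes. Its symmetric part is therefore block diagonal and proportional to the identity in each plane. The trace over plane $c$ is $\sum_{c'}\str(D_cD_{c'}e^{-sD^2})(x,x)$. Terms with $c'\ne c$ vanish, because they are odd in the Dirac matrices of plane $c$. The term $c'=c$ is proportional to the $s$-derivative of the first expression in (\ref{plane}), which also vanishes. By (c), for any symmetric tensor $h$,
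\begin{equation}
\beta(h_{\mu\nu}\gamma^\mu\pi^\nu)=O(n^{k-1}),
\label{metric}
\end{equation}
and the same holds for its density.

We now put $X=-\theta\alpha$ in (\ref{comm}), for a one-form $\alpha$. At order $n^k$, equations (\ref{ward}), (\ref{zero}), (\ref{reg}) and (\ref{metric}) give
\begin{equation}
\int j_0^\mu\alpha_\mu=\frac14\int\rho_0\,J^{\mu\nu}\nabla_\mu(\theta\alpha)_\nu .
\label{weak}
\end{equation}
Since $\alpha$ is arbitrary,
\begin{equation}
j_0=\frac14\rho_0\,\theta w,\qquad w_\nu=\frac1{\rho_0}\nabla^\mu(\rho_0J_{\mu\nu}),
\label{w}
\end{equation}
and the density of states for a general metric is
\begin{equation}
\rho=\I-\frac{n^{k-1}}{4}\,\nabla_\mu\big(\rho_0\,\theta^{\mu\nu}w_\nu\big)+O(n^{k-2}).
\label{rho}
\end{equation}

The same calculation gives $W_0$. The electric field and the Hall drift velocity are $E_\mu=\partial_\mu a_0-\dot a_\mu$ and $v=-\theta E$. We have
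\begin{equation}
[\nabla_t,D]=n\,\gamma(E)-\frac12\dot g_{\mu\nu}\gamma^\mu\pi^\nu+Y',
\label{Ddot}
\end{equation}
with $Y'$ an $n$-independent matrix. By (\ref{BF}), (\ref{metric}) and (\ref{w}),
\begin{equation}
W_0=S_{CS}(na)+\frac r4\,n^k\int dt\int\rho_0\,w\!\cdot\!v+O(n^{k-1}),
\label{W0}
\end{equation}
and the remainder has a complete local expansion. After an integration by parts, the new term couples the spin density $\rho_0J$ to the vorticity of the drift.

All these corrections can be collected into one shift of the abelian potential. Under $na\to na+\sigma$, with $\sigma$ a spatial one-form, $\tr\,\I\,dV$ changes by $d(\sigma\wedge\Xi)$, where
\begin{equation}
\Xi=\frac1{2\pi}\int_0^1d\lambda\,\Big[\hat A(R)\,\tr\,e^{(nB+\bar B+\lambda d\sigma)/2\pi}\Big]_{2k-2}
=\frac{r\,n^{k-1}B^{k-1}}{(2\pi)^k(k-1)!}+\cdots .
\end{equation}
The omitted terms have lower powers of $n$. By (\ref{anom}), the shifted index density has trace $\tr\rho$ if
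\begin{equation}
\sigma\wedge\Xi=-\iota_{\tr j}\,dV .
\end{equation}
Multiplication by $B^{k-1}$ is a pointwise isomorphism from one-forms to $(2k-1)$-forms. This equation can therefore be solved algebraically, order by order in $1/n$, with local coefficients. Since $\iota_{\theta w}B=-w$, the first term is $w/4$. With this $\sigma$, the terms in $W$ and $S_{CS}(na+\A+\sigma)$ that contain a scalar $\L$ agree to all orders.

There remain the terms without $\L$. The vector $\partial_t+v$ spans the kernel of the spacetime two-form $B$, so $w\wedge B^k=(w\cdot v)\,dt\wedge B^k$. The shift by $w/4$ thus reproduces the second term of (\ref{W0}). What is left of $W_0-S_{CS}(na+\sigma)$ is the integral of a local density of order $n^{k-1}$. The Chern-Simons action is linear in a time component $\sigma_0$, with coefficient $\tr\rho=rn^k\rho_0+\cdots$. A local $\sigma_0=O(1/n)$ therefore absorbs the rest, without changing the matter terms.

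We have arrived at the first main result. {\it On any background with $B$ nondegenerate, there is a series of local one-forms $\sigma$, independent of the matter, such that for every smooth scalar $\L$}
\begin{equation}
W\simeq S_{CS}(na+\A+\sigma),\qquad \sigma=\frac14\,w+O(1/n).
\label{main1}
\end{equation}
For matrix-valued $\L$ the coupling is $\int dt\int\tr(\rho\L)$, with $\rho$ given by (\ref{anom}) and (\ref{rho}).

Equation (\ref{rho}) contains the known cases. For $k=1$ the correction is $\frac1{8\pi}\nabla^2\log\rho_0$, as in \cite{2d}. If $\nabla J=0$ it is $\frac14n^{k-1}\nabla_\mu(G^{\mu\nu}\nabla_\nu\rho_0)$, which agrees with \cite[\S4.1]{MMbook}. If $B=J$, then $\rho_0$ is constant and $J$ is coclosed, so $w=0$. This agrees with \cite{MM06}, where the subleading density is the Hermitian scalar curvature.

There is also an independent check for a general metric. Under $g\to e^{2\eta}g$, zero modes go to zero modes and their norm density acquires a factor $e^\eta$, while $\I\,dV$ is unchanged. For scalar $f$ and small $\eta$, the variation of $\Tr\,T_f$ is then $\Tr(T_{\eta f}-T_\eta T_f)$. By (\ref{C1}) below, whose derivation does not use this section, its leading term is $\frac r2n^{k-1}\int\rho_0G^{\mu\nu}\partial_\mu\eta\,\partial_\nu f$. Varying (\ref{weak}) with $\alpha=df$ gives the same expression, because $J\theta=G$.

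In 4+1 dimensions, with $V$ trivial, the matter action is
\begin{equation}
S_{\rm matter}=\int\A\wedge\Big[\frac{n^2}{8\pi^2}B\wedge B+\frac{n}{16\pi^2}B\wedge dw-\frac{p_1}{24}+d\zeta\Big],
\label{five}
\end{equation}
where $p_1$ is the Pontrjagin form and $\zeta$ is a three-form with a local expansion starting at order $n^0$. The first and third terms are those of the Chern-Simons action in \cite{Nair}. The second need not vanish even if the metric is flat and $\I$ is constant. For example, on a flat four-torus take
\begin{equation}
B=dx^1\wedge dx^2+dx^3\wedge dx^4+\kappa(x^1)\,dx^1\wedge dx^4,
\end{equation}
with $\kappa$ periodic and of zero mean. Then $\I=n^2/4\pi^2$. The form $J$ is the normalized self-dual part of $B$, so $J_{12}=(1+\kappa^2/4)^{-1/2}$, and
\begin{equation}
\rho=\frac{n^2}{4\pi^2}+\frac{n}{16\pi^2}\,\partial_1^2\Big(1+\frac{\kappa^2}{4}\Big)^{-1/2}+O(1).
\end{equation}
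With Berezin-Toeplitz symbols, the shift $\sigma$ cannot be omitted.

\section{Symbols for which the Chern-Simons form is exact}

The matter action is a function of matrices, and we are free to choose the functions that represent them. We now use this freedom to remove $\sigma$ from the matter action and to remove the star product from its quadratic terms.

We shall need the operator $C_1$ of (B). Since $DP=0$ and $[D,f]=-i\gamma(\nabla f)$,
\begin{equation}
T_fT_h-T_{fh}=-Pf(1-P)hP=-P\gamma(\nabla f)\,D^{-2}\,\gamma(\nabla h)P .
\end{equation}
From (\ref{lich}) and (\ref{est}), $D^2\gamma(\theta\alpha)P=[D^2,\gamma(\theta\alpha)]P=2in\,\gamma(\alpha)P+O(n^{1/2})$. The range of $\gamma(\theta\alpha)P$ has negative chirality, where $D^2$ is invertible. Hence $D^{-2}\gamma(\alpha)P=\gamma(\theta\alpha)P/(2in)+O(n^{-3/2})$. We insert $P_0$ by (\ref{est}) and use (\ref{vac}). By (a), $T_f\to0$ only if $f=0$, so we may read off
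\begin{equation}
C_1(f,h)=\frac12\big(i\theta^{\mu\nu}-G^{\mu\nu}\big)\nabla_\mu f\,\nabla_\nu h .
\label{C1}
\end{equation}

Write $f\circ h=\frac12(fh+hf)$. For large $n$, both $\I$ and $\rho$ are positive definite at every point. They define inner products on hermitian sections of ${\rm End}V$,
\begin{equation}
\langle f,h\rangle=\int\tr\big(\I\,(f\circ h)\big),\qquad
\langle f,h\rangle_\rho=\int\tr\big(\rho\,(f\circ h)\big).
\end{equation}
Let $\F$ be the real Hilbert space given by the first of these. Hermitian $N\times N$ matrices carry the inner product $\Tr(\hat X\hat Y)$. Adjoints and norms in this section refer to these two spaces.

The first step is to correct the trace. Define a first order differential operator $c$ and a map $T'$ by
\begin{equation}
\rho\circ(cf)=-j^\mu\circ\nabla_\mu f,\qquad T'f=T_{f+cf}.
\label{c}
\end{equation}
The first equation determines $cf$ because $\rho>0$. Using (\ref{anom}) and integrating by parts, we find
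\begin{align}
&T'1={\bf 1},\qquad \Tr\,T'f=\int\tr\big(\rho f-j^\mu\nabla_\mu f\big)=\langle1,f\rangle,
\label{Tp}\\
&\langle f,ch\rangle_\rho+\langle cf,h\rangle_\rho=-\int\tr\big(j^\mu\nabla_\mu(f\circ h)\big)=\langle f,h\rangle-\langle f,h\rangle_\rho .
\label{sym}
\end{align}
The matrix elements of $T'f$ are integrals of $f$ against smooth functions. So $T'$ extends to a bounded map of finite rank on $\F$.

The maps $T'$ and $T$ have the same range. To see this, let $\hat X$ be orthogonal to the range of $T'$, and define the smooth section $h$ by $\Tr(\hat XT_f)=\langle h,f\rangle_\rho$ for all $f$. By (\ref{sym}), $0=\langle h,h+ch\rangle_\rho=\frac12\langle h,h\rangle+\frac12\langle h,h\rangle_\rho$. Thus $h=0$, and $\hat X$ is orthogonal to the range of $T$.

The second step is the polar decomposition
\begin{equation}
T'=QK^{1/2},\qquad K=T'^\dagger T' .
\label{polar}
\end{equation}
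Here $Q$ maps the range of $K$, which consists of smooth sections, isometrically onto the range of $T'$, and vanishes on $\ker K$. By (\ref{Tp}), $T'^\dagger{\bf 1}=1$. Hence $K1=1$, $Q1={\bf 1}$ and $Q^\dagger{\bf 1}=1$.

For holomorphic data every matrix has a Berezin-Toeplitz symbol, so $Q$ is already onto. In general, if some matrices are missed, we choose a space of smooth elements of $\ker K$ of the missing dimension, and let $Q$ map it isometrically onto the orthogonal complement of the range of $T'$. This preserves (\ref{polar}), $Q1={\bf 1}$, $Q^\dagger{\bf 1}=1$ and $\|Q\|=1$, and the expansions below do not depend on the choice. In either case $Q$ identifies an $N^2$-dimensional space $\F_N$ of smooth modes with all hermitian matrices, and
\begin{equation}
\Tr\,Qf=\int\tr(\I f)\quad(f\in\F),\qquad
\Tr(Qf\,Qh)=\int\tr\big(\I\,(f\circ h)\big)\quad(f,h\in\F_N).
\label{exact}
\end{equation}

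These identities would say little if $Q$ mixed distant points, so we must show that it is local. For smooth $f$, $Kf$ is obtained by applying $1+c$, then the map $f\mapsto\tr_{\mathbb S}(PfP)(x,x)$, then the transpose of $1+c$, and finally the inverse of $\I\,\circ$. By (a) and (b), each step has a local expansion. Therefore
\begin{equation}
Kf\simeq f+\sum_{l\ge1}n^{-l}K_lf
\label{K}
\end{equation}
in all $C^m$ norms, with local differential operators $K_l$ and with remainders bounded by finitely many derivatives of $f$. The expansion can be iterated, and in particular $\|(K-1)^lf\|=O(n^{k/2-l})$. (The factor $n^{k/2}$ comes from the measure $\I$.)

To pass to the square root, let $q_l$ be the Taylor polynomial of $\sqrt\lambda$ at $\lambda=1$, of degree $l-1$. For $l\ge1$ we have $|\sqrt\lambda-q_l(\lambda)|\le C|\lambda-1|^l$ on the whole half-line $\lambda\ge0$, with $C$ depending only on $l$. Let $f_l$ be the formal series $K^{-1/2}f$ obtained from (\ref{K}), truncated at order $n^{-l}$. By (\ref{polar}) and the spectral theorem,
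\begin{equation}
\|Qf-T'f_l\|\le\|f-K^{1/2}f_l\|\le\|f-q_l(K)f_l\|+C\|(K-1)^lf_l\|=O(n^{k/2-l}).
\end{equation}
No lower bound on the spectrum of $K$ is needed here. The Hilbert-Schmidt norm dominates the operator norm and $l$ is arbitrary, so
\begin{equation}
Qf\simeq T_{{\cal S}f},\qquad {\cal S}=(1+c)K^{-1/2}=1+\sum_{l\ge1}n^{-l}{\cal S}_l,
\end{equation}
with local differential operators ${\cal S}_l$. Moreover $\F_N^\perp\subset\ker K$, so the component of a smooth $f$ outside $\F_N$ is bounded by $\|(K-1)^lf\|$ for every $l$. The second identity in (\ref{exact}) therefore holds for all smooth $f$ and $h$, up to $O(n^{-\infty})$.

The first coefficient can be found explicitly. In $\Tr(T'f\,T'h)$ we symmetrize in $f$ and $h$, which removes the $\theta$ term of (\ref{C1}), and use (\ref{sym}). This gives
\begin{equation}
\langle f,Kh\rangle=\langle f,h\rangle-\frac{n^{k-1}}2\int\rho_0\,G^{\mu\nu}\,\tr(\nabla_\mu f\,\nabla_\nu h)+O(n^{k-2}),
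\end{equation}
so that $K_1=\frac12\rho_0^{-1}\nabla_\mu\,\rho_0G^{\mu\nu}\nabla_\nu$. From (\ref{w}) and (\ref{c}), $cf=\frac1{4n}w\cdot\theta\nabla f+O(n^{-2})$. Writing $G=J\theta$, the terms containing $w$ cancel, and
\begin{equation}
{\cal S}_1f=-\frac14J^{\mu\nu}\nabla_\mu(\theta\nabla f)_\nu .
\end{equation}
We extend $Q$ complex linearly. By (B), $Qf\,Qh\simeq Q(f*h)$, where $f*h={\cal S}^{-1}\sum_ln^{-l}C_l({\cal S}f,{\cal S}h)$. Since ${\cal S}_1(fh)-({\cal S}_1f)h-f{\cal S}_1h=-\frac12G^{\mu\nu}\nabla_\mu f\nabla_\nu h$, the $G$ term of (\ref{C1}) cancels, and
\begin{equation}
f*h=fh+\frac{i}{2n}\theta^{\mu\nu}\nabla_\mu f\,\nabla_\nu h+O(n^{-2}).
\label{star}
\end{equation}

This completes the second main result. {\it For every large $n$ there is a symbol map $Q$ obeying (\ref{exact}), local to all orders and with the star product (\ref{star}). For any hermitian matrix Lagrangian $\hat\L$, with $\A=(Q^\dagger\hat\L)\,dt$,}
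\begin{equation}
\int dt\,\Tr\,\hat\L=S_{CS}(na+\A)-S_{CS}(na)
\label{main2}
\end{equation}
{\it with no remainder.} Indeed $QQ^\dagger\hat\L=\hat\L$, so (\ref{main2}) follows from (\ref{shift}) and (\ref{exact}) at each time.

As an application, take a static background and a matrix model of the type considered in \cite{Nair}, with $U$ a polynomial and $\hat X_\alpha$ fixed hermitian matrices. Put $\hat\phi=Q\phi$ and $\hat\Pi=Q\Pi$, with $\phi,\Pi\in\F_N$. Then
\begin{align}
&\Tr\Big[\hat\Pi\,\partial_t\hat\phi-\frac12\Big(\hat\Pi^2+\big(i[\hat X_\alpha,\hat\phi]\big)^2+m^2\hat\phi^2\Big)-U(\hat\phi)\Big]\nonumber\\
&\qquad=\int\tr\,\I\Big[\Pi\circ\dot\phi-\frac12\Big(\Pi^2+(\delta_\alpha\phi)^2+m^2\phi^2\Big)-Q^\dagger U(Q\phi)\Big]
\label{model}
\end{align}
exactly, where $\delta_\alpha\phi=Q^\dagger\, i[\hat X_\alpha,Q\phi]$. Since $Q$ is an isometry, the matrix measure becomes the flat measure on $\F_N$. For $\hat X_\alpha=nQX_\alpha$, with $X_\alpha$ scalar, $\delta_\alpha$ tends on smooth fields to the derivative $-\theta^{\mu\nu}\partial_\mu X_\alpha\nabla_\nu$.

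For a smooth scalar $\phi$, the first order term of (\ref{star}) vanishes between powers of $\phi$. Thus $\Tr\,U(Q\phi)=\int\tr\,\I\,U(\phi)+O(n^{k-2})$. The correction vanishes identically for constant $\phi$, because $Q1={\bf 1}$.

\section{Matter fields on a time-dependent background}

When the LLL changes with time, the ordinary derivative of the matrix elements $\hat\phi_{ij}$ depends on the choice of basis $u_i(t)$. The kinetic term must then be written with the covariant derivative $D_t\hat\phi=P[\nabla_t,\hat\phi]P$. We now find its symbol to leading order, where $T$ and $Q$ agree. (Parallel transport of this kind is studied in \cite{transport}.)

Let $\tilde\nabla=\nabla_t+i\Lambda_v$, with $v=-\theta E$ as before. The terms proportional to $n$ in (\ref{comm}) and (\ref{Ddot}) cancel in $[\tilde\nabla,D]$, so $[\tilde\nabla,D]P=O(n^{1/2})$. Differentiating $DP=0$ gives
\begin{equation}
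(1-P)[\tilde\nabla,P]=-D^{-1}[\tilde\nabla,D]P=O(1).
\end{equation}
The operator $[\tilde\nabla,P]$ is hermitian and off-diagonal with respect to $P$, so it is $O(1)$. On the other hand, $(1-P)\phi P=D^{-1}[D,\phi]P=O(n^{-1/2})$, and likewise for $P\phi(1-P)$. It follows that
\begin{equation}
P[\tilde\nabla,T_\phi]P=P[\tilde\nabla,\phi]P+O(n^{-1/2}),\qquad [\tilde\nabla,\phi]=\nabla_t\phi+v^\mu\nabla_\mu\phi .
\end{equation}
The left side of the first equation differs from $D_tT_\phi$ by $i[P\Lambda_vP,T_\phi]$. By (\ref{Lam}), $P\Lambda_vP=PZP$ with $Z=\frac i4\gamma^{\mu\nu}\nabla_\mu v_\nu$. This matrix is bounded and commutes with $\phi$, so $[PZP,T_\phi]=P\phi(1-P)ZP-PZ(1-P)\phi P=O(n^{-1/2})$. We conclude that
\begin{equation}
D_tT_\phi=T_{\nabla_t\phi+v\cdot\nabla\phi}+O(n^{-1/2}).
\end{equation}

The time derivative in the Poincar\'e-Cartan form is therefore the derivative along the Hall drift. For scalar fields, using $d\phi\wedge B^k=(\dot\phi+v\cdot\nabla\phi)\,dt\wedge B^k$ on spacetime,
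\begin{equation}
\int dt\,\Tr(T_\Pi\,D_tT_\phi)=\frac{r}{k!}\int\Pi\,d\phi\wedge\Big(\frac{nB}{2\pi}\Big)^k+O(n^{k-1/2}).
\end{equation}
The one-form $\Pi\,d\phi$ couples to the whole Hall current. The term $\Pi\dot\phi\,dt$ of \cite{Nair}, which couples to the charge density alone, is recovered when $E=0$.

\section{Discussion}

We have derived the coupling of matter on the LLL to an arbitrary metric and to gauge fields with $B$ nondegenerate, keeping the star products. With Berezin-Toeplitz symbols, which describe a potential acting locally on the fermions, the prescription of \cite{Nair} needs the additional shift in (\ref{main1}). With the symbols $Q$ it is exact for the matter action, as in (\ref{main2}). The density that multiplies the Lagrangian thus depends on the definition of the fields. The polynomial in the curvatures proposed in \cite{Nair} is the right one for a definition that we have given explicitly and shown to be local. A change of symbols does not affect the purely background term in (\ref{W0}), which should be kept if $W_0$ is used as an action for the geometry.

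Several questions remain. We have found only the first term of $\sigma$ in closed form; the next would give the leading part of $\zeta$ in (\ref{five}), which is of the same order as $p_1$. The symbol of the kinetic term on a time-dependent background has been found only to leading order. Our expansions hold for fixed smooth fields, so they do not control matter loops with wavelengths near $n^{-1/2}$, although the exact identities (\ref{main2}) and (\ref{model}) include those modes. As in \cite{Nair}, the fermions are confined to the LLL, and effects of a finite cyclotron energy are left out. Finally, the gap in (A) requires $B$ to be nondegenerate, and backgrounds on which ${\rm Pf}B$ vanishes somewhere need a different analysis.

\end{document}
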